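\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\JM}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\fh}{{\hat f}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Centers of Hecke-Clifford algebras]
{The centers of Hecke-Clifford algebras and Jucys-Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

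\begin{abstract}
Once $2$ is inverted, the even center of the spin symmetric group
algebra consists of the symmetric polynomials in the squares of the
odd Jucys-Murphy elements. We prove the $q$-analogue of this theorem
for the Hecke-Clifford algebra over $\Z[q-q^{-1}]$, with nothing
inverted. We then treat cyclotomic Hecke-Clifford algebras of all
levels. Over a field of characteristic not $2$, with $q^2\ne1$, we
determine exactly the parameters for which the theorem holds in every
rank. In contrast with the Ariki-Koike algebras, there are exceptions,
and they occur already at level one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The center of $\Z S_n$ is the ring of symmetric polynomials in the
Jucys-Murphy elements, a fact which goes back to Farahat and Higman
\cite{FH}. Tysse and Wang \cite{TW} carried the method of \cite{FH}
over to the spin symmetric group algebra $RS_n^-$. They deduced that if
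$\frac12\in R$, then the even center of $RS_n^-$ is generated by the
elementary symmetric polynomials in the squares $M_i^2$ of the odd
Jucys-Murphy elements \cite[Theorem~5.6]{TW}. An earlier proof over
fields is due to Brundan and Kleshchev \cite{BK2}. Ruff \cite{Ru}
extended the theorem to cyclotomic Sergeev algebras of odd level.

Such statements become harder after $q$-deformation. For the Hecke
algebra of $S_n$ one has the Dipper-James conjecture, proved by Francis
and Graham \cite{FG}. For the Ariki-Koike algebras one has the center
conjecture, proved recently by Hu, Mathas, Shi and Webster \cite{HMSW}
by means of quiver varieties. The spin counterparts of these algebras
are the Hecke-Clifford algebra $\HC_n$ and the cyclotomic
Hecke-Clifford algebras $\HH_n^f$ of \cite{BK1}, which depend on a
parameter $\xi=q-q^{-1}$. For $\xi\neq0$, as far as we know, generation
of their even centers by symmetric polynomials has been established
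only in the semisimple case (see \cite{JN, LS1}).

\subsection{}
Let $\ZZ_n^f$ be the even center of $\HH_n^f$, and let
$\JM_n^f\subseteq\ZZ_n^f$ consist of the symmetric polynomials in the
elements $X_i+X_i^{-1}$. Define $a_k\in\Z[\xi]$ by
\begin{equation}\label{eq:a}
a_k=2\,\frac{q^{2k+1}+q^{-2k-1}}{q+q^{-1}}.
\end{equation}
We prove three results.

The first is a spin Dipper-James theorem (Theorem~\ref{th:integral}).
\emph{Over $\Z[\xi]$, the even center of $\HC_n$ is generated by the
elementary symmetric polynomials in $y_i=(X_i+X_i^{-1}-2)/\xi^2$.} The
same holds over every ring in which $2,a_1+2,\ldots,a_{n-1}+2$ are not
zero divisors. At $\xi=0$ the element $y_i$ corresponds to $-2M_i^2$,
so this statement contains the theorem of Tysse and Wang.

The second concerns all levels (Theorem~\ref{th:cyc}). \emph{Over every
commutative ring in which $2\xi$ is invertible, $\ZZ_n^f=\JM_n^f$
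provided that an explicit element $\Pi$ of $\HH^f_n$ is invertible.}
For one of the four families of polynomials $f$ we have $\Pi=1$.

The third shows that the proviso is the right one
(Theorem~\ref{th:iff}). \emph{Over an algebraically closed field with
$2\xi\ne0$, we have $\ZZ_n^f=\JM_n^f$ for all $n$ if and only if the
following holds: whenever $f$ vanishes to even order (possibly zero) at
$\ep\in\{\pm1\}$, no root $x$ of $f$ satisfies
$x+x^{-1}\in\{\ep a_0,\ep a_1,\ldots\}$.} So the unrestricted spin
analogue of the theorems of \cite{FG, HMSW} is false. For instance, it
fails for $\HC_4$ when $q^4=-1$.

\subsection{}
We pair symmetric functions with explicit class elements by means of a
trace. The resulting matrix is block triangular, and its diagonal blocks
do not depend on $n$. This pattern comes from \cite{FH}, and it was
used for Hecke algebras in \cite{Ma, FG}. The difficulty is to invert
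the blocks. In the cyclotomic case we do so without computing them, by
showing that symmetric functions of bounded degree remain linearly
independent in $\HH_n^f$ for suitable large $n$. Over $\Z[\xi]$ we
recognize the blocks in Negu\c{t}'s constant term formula \cite{Ne}.

Our trace is an iterated residue, modeled on Opdam's formula for affine
Hecke algebras \cite{Op}. Its partial traces obey relations like those
of Heisenberg categories \cite{Kh}. Li and Shi \cite{LS2} have
constructed symmetrizing and supersymmetrizing forms on cyclotomic
Hecke-Clifford algebras by another method, and the invertibility of
$\prod(1+X_i)$ is already a hypothesis in their work. Our class
elements are spin versions of those of Geck and Pfeiffer \cite{GP} and
of Hu and Shi \cite{HS}.

\subsection{}
Section~\ref{sec:prelim} fixes the notation. The trace is constructed
in Section~\ref{sec:trace} and the class elements in
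Section~\ref{sec:class}. The cyclotomic theorem is proved in
Section~\ref{sec:cyc}, the integral theorem in Section~\ref{sec:int},
and the classification in Section~\ref{sec:exc}.

\section{The preliminaries}\label{sec:prelim}

\subsection{The affine and cyclotomic algebras}
Let $R$ be a commutative ring and let $\xi\in R$. The affine
Hecke-Clifford superalgebra $\HH_n$ has even generators
$T_1,\ldots,T_{n-1}$, $X_1^{\pm1},\ldots,X_n^{\pm1}$ and odd generators
$C_1,\ldots,C_n$. The $X_i$ commute, distinct $C_i$ anticommute, and
the $T_i$ satisfy the braid relations. Further, $C_i$ commutes with
$X_j$ for $j\ne i$, the element $T_i$ commutes with $X_j,C_j$ for
$j\neq i,i+1$, and
\begin{gather*}
C_i^2=1,\qquad C_iX_i=X_i^{-1}C_i,\qquad T_i^2=\xi T_i+1,\\
T_iC_i=C_{i+1}T_i,\qquad (T_i+\xi C_iC_{i+1})X_iT_i=X_{i+1}.
\end{gather*}
For $I\subseteq\{1,\ldots,n\}$ let $C_I$ be the increasing product of
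the $C_i$ with $i\in I$. The elements $X^cC_IT_w$ ($c\in\Z^n$,
$w\in S_n$) form a basis. Put $Y=X+X^{-1}$ and $Y_i=X_i+X_i^{-1}$.
Symmetric polynomials in the $Y_i$ are central. If $A_i$ denotes the
subalgebra generated by $X_i^{\pm1}$ and $C_i$, then
\begin{equation}\label{eq:mackey}
\HH_{n+1}=A_{n+1}\HH_n+\HH_nT_n\HH_n .
\end{equation}

Let $\phi$ be a monic polynomial, let $e_+,e_-\in\{0,1\}$, and put
$$
f=(X-1)^{e_+}(X+1)^{e_-}\phi(Y),\qquad l=e_++e_-+2\deg\phi\ge1 .
$$
Up to powers of $X$, these are the polynomials allowed in \cite{BK1}.
The cyclotomic algebra of level $l$ is
$\HH_n^f=\HH_n/\langle f(X_1)\rangle$. It has the basis $X^cC_IT_w$
with $0\le c_i<l$. Moreover $\HH_{n+1}^f$ is a free right
$\HH_n^f$-module, and
\begin{equation}\label{eq:cycmackey}
\HH^f_{n+1}=\sum_{0\le c<l,\ e=0,1}X_{n+1}^cC_{n+1}^e\HH_n^f
+\HH_n^fT_n\HH_n^f .
\end{equation}
These facts are proved over a field in \cite[Sections~2,~3]{BK1}. The
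spanning arguments there involve no division, so the facts hold over
$$
U=\Z[\xi,\text{ coefficients of }\phi],
$$
where all the parameters are indeterminates, and hence over every $R$.

We put
$$
\rho=(X-1)^{1-e_+}(X+1)^{1-e_-},\qquad \Pi=\rho(X_1)\cdots\rho(X_n).
$$
Over a field, the \emph{weights} of a module are the simultaneous
generalized eigenvalues of $Y_1,\ldots,Y_n$. We call the value $2\ep$
\emph{critical} if $\ep\in\{\pm1\}$ is a root of $\rho$.

\subsection{The intertwiners}
Let $K_n$ be the fraction field of $U[X_1,\ldots,X_n]$. Localizing
$\HH_n$ at its center adjoins $K_n$. In the localization write
$$
T_i=\Phi_i+N_i,\qquad
N_i=\frac{\xi}{1-X_iX_{i+1}^{-1}}+\frac{\xi}{X_iX_{i+1}-1}\,C_iC_{i+1}.
$$
By \cite[Section~3]{JN}, the $\Phi_i$ satisfy the braid relations,
conjugation by $\Phi_i$ interchanges $X_i,C_i$ with $X_{i+1},C_{i+1}$,
and $\Phi_i^2=\mu(Y_i,Y_{i+1})^{-1}$, where
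$$
\mu(u,v)=\frac{(u-v)^2}{(u-v)^2-\xi^2(uv-4)} .
$$
The elements $C_I\Phi_w$ form a left $K_n$-basis of the localization.
We write $[h]\in K_n$ for the coefficient of $1$ in $h$.

\subsection{The level one algebra}
For $f=X-1$ we get the algebra $\HC_n$, with basis $C_IT_w$. Over
$\Z[\xi]$ we have $X_i\equiv1\pmod\xi$ in $\HC_n$, by induction on $i$.
Since $Y_i-2=(X_i-1)^2X_i^{-1}$, the elements $y_i=(Y_i-2)/\xi^2$ are
defined over $\Z[\xi]$, and hence over every $R$.

At $\xi=0$, $\HC_n$ is the Sergeev algebra and $y_i$ is the square of
$\sum_{j<i}(1+C_jC_i)(j,i)$. Over an algebraically closed field of
characteristic not $2$, the Sergeev algebra is the super tensor product
of a Clifford algebra and the spin symmetric group algebra. This
identifies the two even centers and takes $y_i$ to $-2M_i^2$ in the
notation of \cite{TW}.

We use the following results of Jones and Nazarov \cite{JN}. Over
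$\overline{\Q(q)}$ the algebra $\HC_n$ is semisimple, and its simple
supermodules $V_\nu$ are indexed by the strict partitions $\nu$ of $n$.
The $X_i$ are diagonalizable on $V_\nu$. The weights of $V_\nu$ are
$(a_{c_1},\ldots,a_{c_n})$, where $(c_1,\ldots,c_n)$ runs over the
content sequences of the standard shifted tableaux of shape $\nu$.

Directly from \eqref{eq:a} we have $a_{-1}=a_0=2$ and
\begin{equation}\label{eq:rec}
a_{k+1}+a_{k-1}=(2+\xi^2)a_k,\qquad
\mu(u,a_k)=\frac{(u-a_k)^2}{(u-a_{k-1})(u-a_{k+1})}.
\end{equation}

\section{The residue trace}\label{sec:trace}

Put $\fh=(X-X^{-1})\phi(Y)=X^{-1}\rho f$ and $D=1+\deg\phi$. Thus
$\HH_n^\fh$ is the cyclotomic algebra with $e_+=e_-=1$, of level $2D$,
and $\HH_n^f$ is a quotient of it. All residues are computed over $U$,
and the resulting identities in $\HH_n$ are then specialized.

\subsection{The partial traces}
For a rational function $p$ of $X=X_{n+1}$ over $K_n$, define
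$$
\oint p=-(\Res_{X=0}+\Res_{X=\infty})\
\frac{p}{\fh(X)}\prod_{i=1}^n\mu(Y,Y_i)\,\frac{dX}{X}.
$$
This functional is invariant under $X\mapsto X^{-1}$. It vanishes if
$p$ has poles of order less than $D$ at $0$ and $\infty$, and
$\oint X^{\pm D}=1$. Each $\oint X^c$ is a symmetric polynomial in
$Y_1,\ldots,Y_n$ over $U$. Since $dY=(X-X^{-1})\,dX/X$, we have
\begin{equation}\label{eq:B}
\sum_{c\ge0}\Big(\oint Y^c\Big)u^{-c-1}=2B(u),\qquad
B(u)=\frac{\prod_{i=1}^n\mu(u,Y_i)}{(u^2-4)\phi(u)}.
\end{equation}

On the localization of $\HH_{n+1}$, define
$E_n(pC_I\Phi_w)=(\oint p)C_I\Phi_w$ if $n+1\notin I$ and $w\in S_n$,
and $E_n(pC_I\Phi_w)=0$ otherwise. The kernel of $\oint$ is invariant
under permuting and inverting $X_1,\ldots,X_n$, so $E_n$ is a map of
$\HH_n$-bimodules. The function $[T_n]$ is regular at $X_{n+1}=\infty$
and vanishes at $X_{n+1}=0$. Together with $C_{n+1}T_n=T_nC_n$, this
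gives
\begin{equation}\label{eq:curl}
E_n(X_{n+1}^cC_{n+1}^eT_n)=0\qquad(-D\le c<D,\ e=0,1).
\end{equation}
By \eqref{eq:mackey}, $E_n$ therefore maps $\HH_{n+1}$ to $\HH_n$. We
obtain an even functional $\tau_n=E_0E_1\cdots E_{n-1}:\HH_n\to U$.

\begin{lemma}\label{lem:trace}
We have $E_n(T_nhT_n)=E_{n-1}(h)$ for $h\in\HH_n$. The functional
$\tau_n$ satisfies $\tau_n(hh')=\tau_n(h'h)$, and it factors through
$\HH_n^\fh$.
\end{lemma}

\begin{proof}
Both sides of the first identity are $\HH_{n-1}$-bimodule maps in $h$.
For $h=T_{n-1}$ both vanish, by the braid relation and \eqref{eq:curl}.
By \eqref{eq:mackey} it remains to take $h=X_n^cC_n^e$. The terms of
$T_nhT_n$ containing one $\Phi_n$ are killed by $E_n$. So is $N_nhN_n$,
whose coefficients are regular at $X_{n+1}=0,\infty$. What is left is
$\Phi_nh\Phi_n=X_{n+1}^cC_{n+1}^e\,\mu(Y_n,Y_{n+1})^{-1}$, which $E_n$
sends to $E_{n-1}(h)$.

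The value $\tau_n(h)$ depends only on $[h]$, and it is unchanged when
some $X_i$ is inverted in $[h]$. Hence the trace identity holds, in the
whole localization, for $h'\in K_nC_I$. In particular $\tau_1$ is a
trace. Suppose that $\tau_n$ is a trace. Then
$\tau_{n+1}=\tau_nE_n$ satisfies the identity for $h'\in\HH_n$, and it
remains to treat $h'=T_n$. If $h\in A_{n+1}\HH_n$, then
$[\Phi_nh]=[h\Phi_n]=0$, so $T_n$ may be replaced by $N_n$, which has
been treated. If $h=uT_nv$ with $u,v\in\HH_n$, then by the first
identity both $\tau_{n+1}(T_nh)$ and $\tau_{n+1}(hT_n)$ equal
$\tau_{n-1}(E_{n-1}(u)E_{n-1}(v))$.

Finally $\tau_n(\fh(X_1)h)=E_0\big(\fh(X_1)E_1\cdots E_{n-1}(h)\big)=0$
by the residue theorem. As $\tau_n$ is a trace, it kills the ideal
generated by $\fh(X_1)$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Over any field, $\tau_n$ is nondegenerate on $\HH_n^\fh$, and $E_n$
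induces a map $\HH_{n+1}^\fh\to\HH_n^\fh$.
\end{proposition}

\begin{proof}
We use induction, starting from $n=0$. Suppose that $\tau_n$ is
nondegenerate. The formula $\tau_n(h'E_n(h))=\tau_{n+1}(h'h)$, for
$h'\in\HH_n$, shows that $E_n$ passes to the quotients. It also shows
that an element $h$ of the radical of $\tau_{n+1}$ satisfies
$E_n(\HH_{n+1}^\fh h)=0$. By \eqref{eq:cycmackey} we can write
$$
h=\sum_{0\le c<2D,\ e=0,1}X_{n+1}^cC_{n+1}^eh_{c,e}+\sum_u uT_nh_u ,
$$
where $h_{c,e},h_u\in\HH_n^\fh$ and $u$ runs over a basis of
$\HH_n^\fh$ as a right $\HH_{n-1}^\fh$-module. (The second sum is
absent if $n=0$.)

Multiply on the left by $X_{n+1}^b$ or $X_{n+1}^bC_{n+1}$, where
$-D\le b<D$, and apply $E_n$. By \eqref{eq:curl},
$$
\sum_c\Big(\oint X^{b+c}\Big)h_{c,0}=0,\qquad
\sum_c\Big(\oint X^{b-c}\Big)h_{c,1}=0 .
$$
Taking $b=-D,\ldots,D-1$ in the first system shows in turn that
$h_{0,0}$, $h_{2D-1,0},\ldots,h_{1,0}$ vanish. Taking
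$b=D-1,\ldots,-D$ in the second does the same for
$h_{2D-1,1},\ldots,h_{0,1}$.

Now $0=E_n(T_nvh)=\sum_uE_{n-1}(vu)h_u$ for all $v\in\HH_n^\fh$. The
map $v\mapsto E_{n-1}(v\,\cdot\,)$ from $\HH_n^\fh$ to its right
$\HH_{n-1}^\fh$-dual is injective, because $\tau_n$ is nondegenerate.
By comparing dimensions it is bijective. Hence all $h_u$ vanish.
\end{proof}

\subsection{A degree estimate}
For $s\in\{\pm1\}^n$ put $Z_i=X_i^{s_i}$, and let $\CT_s$ be the
constant term of the expansion in the region
$1\ll|Z_1|\ll\cdots\ll|Z_n|$. The definition of $\tau_n$ reads
\begin{equation}\label{eq:CT}
\tau_n(h)=\sum_ss_1\cdots s_n\CT_s\Big([h]\prod_i\fh(X_i)^{-1}
\prod_{i<j}\mu(Y_i,Y_j)\Big).
\end{equation}
For $i<j$, with $z=Z_i/Z_j$ and $z'=1/(Z_iZ_j)$, we have
\begin{equation}\label{eq:mu}
\mu(Y_i,Y_j)^{-1}=1-\frac{\xi^2z}{(1-z)^2}-\frac{\xi^2z'}{(1-z')^2}.
\end{equation}
Write $\deg h\le e$ if $h$ is a linear combination of products of
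generators, each containing at most $e$ factors $X_i^{\pm1}$. Let
$h\mapsto h^+$ be the homomorphism $\HH_n\to\HH_{n+1}$ which raises all
indices by one.

\begin{lemma}\label{lem:degree}
Let $h\in\HH_n$.
\begin{enumerate}
\item If $\deg h<Dn$, then $\tau_n(h)=0$.
\item If $i\ge0$ and $\deg h\le Dn-i$, then
$\tau_{n+1}(X_1^DY_1^ih^+)=\delta_{i0}\,\tau_n(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All monomials in the expansions of $(1-X_i^{\pm1}X_j^{\pm1})^{-1}$ and
$\mu(Y_i,Y_j)^{\pm1}$ have total degree $\le0$ in the $Z$'s.
Substituting $T_i=\Phi_i+N_i$, we see that $\deg h\le e$ forces all
monomials of $[h]$ to have degree $\le e$. Those of $\fh(X_i)^{-1}$
have degree $\le-D$. This proves (1).

For (2), count the total degree in $Z_2,\ldots,Z_{n+1}$ only. All
monomials in \eqref{eq:CT} then have degree $\le-i$, and by
\eqref{eq:mu} each $\mu(Y_1,Y_j)$ is $1$ plus terms of negative degree.
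So the result is $0$ for $i>0$, and it is $\tau_1(X_1^D)\tau_n(h)$ for
$i=0$.
\end{proof}

\subsection{The twisted trace}\label{sec:twist}
The ratio $\eta(X)=\rho(X^{-1})/\rho(X)$ is one of $1$, $\pm X^{-1}$,
$-X^{-2}$. The map $\psi(h)=\Pi^{-1}h\Pi$ fixes $X_i$ and $\Phi_i$, and
$$
\psi(C_i)=\eta(X_i)C_i,\qquad
\psi(T_i)=T_i+\xi\,\frac{\eta(X_i)\eta(X_{i+1})-1}{X_iX_{i+1}-1}\,
C_iC_{i+1}.
$$
The last fraction is a Laurent polynomial. So $\psi$ is an automorphism
of $\HH_n$, and of $\HH_n^f$, with $h\Pi=\Pi\psi(h)$. Since
$\Pi f(X_1)$ is a multiple of $\fh(X_1)$, the formula
$\tau_n^f(h)=\tau_n(\Pi h)$ defines a functional on $\HH_n^f$. It
satisfies
\begin{equation}\label{eq:twist}
\tau_n^f(hh')=\tau_n^f(\psi(h')h).
\end{equation}
By the basis theorem, $h\mapsto\Pi h$ embeds $\HH_n^f$ in $\HH_n^\fh$.
Thus $\tau_n^f$ is nondegenerate over any field, by
Proposition~\ref{prop:nondeg}.

\section{The class elements}\label{sec:class}

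In this section $\F$ is an algebraically closed field of characteristic
not $2$.

\subsection{Definition and stability}
A \emph{type} is a pair $(m,j)$ with $m\ge1$, where $0\le j\le D$ if
$m$ is odd and $0<j<D$ if $m$ is even. The map $(m,j)\mapsto Dm-j$ is a
bijection from the types onto $\Z_{\ge0}$, and it sends $(1,D)$ to $0$.
So the parts of a partition $\la$ determine a multiset of types. Let
$\|\la\|$ be the sum of their first entries, and put
$\PP_n=\{\la:\|\la\|\le n\}$.

For $\la\in\PP_n$, adjoin $n-\|\la\|$ copies of $(1,D)$ to this
multiset. List first the types with $j>0$, by increasing $m$ and for
equal $m$ by decreasing $j$. Then list those with $j=0$, by decreasing
$m$. Let $w_\la(n)$ be the product, in this order, of the elements
\begin{equation}\label{eq:cycle}
(T_p\cdots T_1X_1^jT_1\cdots T_p)\,T_{p+1}\cdots T_{p+m-1},
\end{equation}
where $p$ is the sum of the preceding values of $m$, and the bracket is
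omitted if $j=0$. Note that $\deg w_\la(n)\le Dn-|\la|$.

Let $\Lambda$ be the ring of symmetric functions, and write
$g(Y)=g(Y_1,\ldots,Y_n)$ for $g\in\Lambda$.

\begin{proposition}\label{prop:stable}
Let $g\in\Lambda$ be homogeneous and let $n\ge\|\la\|$. Then
$\tau_n(g(Y)w_\la(n))$ is zero if $\deg g<|\la|$, and it is independent
of $n$ if $\deg g=|\la|$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:degree}(1). For $j>0$, the relation
$\Phi_1X_1^j=X_2^j\Phi_1$ gives
$$
T_1X_1^jT_1=X_2^j-\xi\sum_{c=1}^{j-1}X_1^cX_2^{j-c}T_1
-\xi\sum_{c=1}^{j}X_1^{-c}X_2^{j-c}C_1C_2T_1 .
$$
Modulo $\fh(X_1)$, every Laurent polynomial in $X_1$ is congruent to
one of degree $\le D$. Hence in $\HH^\fh_{n+1}$
\begin{equation}\label{eq:absorb}
X_1^D\,T_1X_1^jT_1=X_1^DX_2^j+(\text{terms of degree}<D+j).
\end{equation}
Now $w_\la(n+1)=X_1^Dw'$, where $w'$ arises from the expression for
$w_\la(n)$ by the substitutions $T_i\mapsto T_{i+1}$ and
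$X_1^j\mapsto T_1X_1^jT_1$. Since $X_1$ commutes with
$X_2,T_2,T_3,\ldots$, we may apply \eqref{eq:absorb} repeatedly from
left to right. Thus $w_\la(n+1)$ equals $X_1^Dw_\la(n)^+$ up to terms
of degree $<D(n+1)-|\la|$. Expand $g(Y_1,\ldots,Y_{n+1})$ in powers of
$Y_1$ and apply Lemma~\ref{lem:degree}.
\end{proof}

\subsection{Words of type $B$}
A \emph{letter} is either some $T_i$ or a \emph{label}, by which we
mean a Laurent polynomial in $X_1$. A \emph{word of length $r$} is a
product $C_Iu_1\cdots u_r$ in which the $u_i$ are letters. We write
$\equiv$ for equality modulo linear combinations of shorter words. Thus
$T_iC_j\equiv C_{s_i(j)}T_i$ and $T_i^2\equiv0$, and a product of two
labels is $\equiv0$.

\begin{lemma}\label{lem:braid}
For labels $b,c$ we have $T_1bT_1c\equiv cT_1bT_1$.
\end{lemma}

\begin{proof}
We may work over $U$. By \eqref{eq:mackey} and parity,
$T_1bT_1=p+p'C_1C_2+h$, with $p,p'$ Laurent polynomials in $X_1,X_2$
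and $h\in A_1T_1A_1$. Compare the coefficients of $C_1C_2$ in the basis
$C_I\Phi_w$. On the left it comes from $N_1bN_1$, and in $h$ it comes
from $A_1N_1A_1$. Both are regular at $X_2=0,\infty$, so $p'$ does not
involve $X_2$. Now $p$ commutes with $c$, and the commutator of
$p'C_1C_2+h$ with $c$ is a combination of words of length at most $3$.
\end{proof}

Let $W_n$ be the Weyl group of type $B_n$, with generators
$s_0,\ldots,s_{n-1}$. A word determines an expression in $W_n$, by
sending labels to $s_0$ and $T_i$ to $s_i$. We have seen that every
braid move lifts to a congruence of words. In particular a word whose
expression is not reduced is $\equiv0$.

An element of $W_n$ is \emph{elliptic} if it fixes no nonzero vector.
We need the following facts.
\begin{enumerate}
\item[(W1)] Every element can be brought to minimal length in its class
by steps $w\mapsto s_iws_i$ which do not increase the length. A minimal
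length element involving all the generators is elliptic
\cite[Sections~3.1, 3.2]{GP}.
\item[(W2)] Every elliptic class has a minimal length element with a
reduced expression which is a product of negative cycles
$$(s_p\cdots s_1s_0s_1\cdots s_p)s_{p+1}\cdots s_{p+m-1}$$
of weakly increasing sizes $m$, with $p$ as in \eqref{eq:cycle}
\cite[Section~3.4]{GP}.
\item[(W3)] Let $w$ be elliptic, and suppose that $w$ and $v^{-1}wv$
have minimal length in their class. Then $v=s_{i_1}\cdots s_{i_r}$,
where all the successive conjugates of $w$ by
$s_{i_1},\ldots,s_{i_r}$ have minimal length (He and Nie
\cite[Section~4]{HN}).
\end{enumerate}
We also need a theorem of Wan and Wang \cite[Section~4]{WW}: modulo
commutators, the even part of $\HC_n$ is spanned by the products of the
cycles $T_{p+1}\cdots T_{p+m-1}$ attached to the partitions of $n$ into
odd parts $m$. Here and below, commutators and traces carry no signs.

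\subsection{A spanning theorem}

\begin{proposition}\label{prop:span}
An even trace $t$ on $\HH_n^\fh$ which kills $w_\la(n)$ for all
$\la\in\PP_n$ is zero.
\end{proposition}

\begin{proof}
We show by induction on length that $t(x)=0$ for every even word $x$.
We may assume that $x$ gives a reduced expression of some $w\in W_n$.
Modulo $\fh$ and constants, the labels are spanned by
\begin{equation}\label{eq:labels}
X_1^j+X_1^{-j}\quad(1\le j\le D),\qquad X_1^j-X_1^{-j}\quad(1\le j<D).
\end{equation}
So we may assume that each label $b$ of $x$ is one of these. Then
$C_1b=\sigma(b)bC_1$ with $\sigma(b)=\pm1$.

\emph{Step 1: reduction to the elliptic case.} Moving a letter from one
end of a word to the other preserves the value of $t$, after adjusting
the factor $\pm C_I$. Such a move realizes any step $w\mapsto s_iws_i$
in which $s_i$ is a left or right descent of $w$. This includes all
steps with $s_iws_i\ne w$ which do not increase the length. If the
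length drops, the new word is not reduced. So by (W1) we may assume
that $w$ has minimal length in its class.

Let $k$ be the least index such that $s_k$ does not occur in $w$, with
$k=n$ if all occur. Then $x=\pm x'x''$. Here $x'\in\HH_k^\fh$ lies over
an elliptic element of minimal length in $W_k$, and $x''$ lies in the
copy of $\HC_{n-k}$ on the last $n-k$ indices. If $x'$ and $x''$ are
odd, they anticommute and $t(x)=0$. So let both be even.

The functional $t'=t(\,\cdot\,x'')$ is an even trace on $\HH_k^\fh$
which kills all words shorter than $x'$. It also kills every element
$w_\la(k)$ all of whose types have $j>0$. Indeed,
$t(w_\la(k)\,\cdot\,)$ is an even trace on $\HC_{n-k}$, which vanishes
by our hypothesis and the theorem of Wan and Wang. We must deduce that
$t'(x')=0$. By (W2) and (W3) we may assume that the expression of $x'$
is the one in (W2). Call the corresponding element $w'$, the cycle
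sizes $m_1\le\cdots\le m_r$, and the labels $b_1,\ldots,b_r$.

\emph{Step 2: keeping track of labels and signs.} Let $G$ be the wreath
product of the free group on the symbols $b_1,\ldots,b_r$ with $S_k$.
It maps onto $W_k$ by $b_j\mapsto-1$. It acts on the Clifford algebra:
$S_k$ permutes the $C_i$, and $b_j$ in position $i$ multiplies $C_i$ by
$\sigma(b_j)$. Send $T_i$ to $s_i$, and send the label $b_j$ to the
symbol $b_j$ in position $1$. Then each word gives a monomial in the
skew group ring, and braid moves preserve this monomial.

Consider the reduced words which use each $b_j$ once and lie over
minimal length conjugates of $w'$. In a reduced expression the
occurrences of $s_0$ change the signs of distinct coordinates. Hence
two such words with the same monomial are related by braid moves. So
$t'$ defines a function on their monomials. This function is invariant
under conjugation by any $C_i$, and under the conjugation which moves a
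first or last letter to the other end.

Every step in (W3) is realized by such a move. Indeed, if $s_i$
commutes with an elliptic element, that element negates the simple root
of $s_i$, so $s_i$ is a descent. Consequently each $v\in W_k$ commuting
with $w'$ has a lift $\gamma\in G$ such that $\gamma^{-1}x'\gamma$ is
again one of our monomials, with the same value of $t'$. It lies over
$w'$. Its labels are permuted as $v$ permutes the cycles, since the
label of a cycle is determined by the conjugacy class of its cycle
product in the free group.

Write the monomial of $x'$ as $\pm x_1\cdots x_r$ with
$x_j=C_{I_j}g_j$. Here $g_j\in G$ is the $j$th labeled cycle and $I_j$
is a subset of its support. The $x_j$ supercommute.

Take for $v$ the $i$th cycle of $w'$. Then $\gamma$ commutes with
$g_1\cdots g_r$ and preserves each support. The centralizer of $b_j$ in
the free group is $\langle b_j\rangle$, so $\gamma=\prod_jg_j^{k_j}$.
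Looking in $W_k$ gives $k_j\equiv\delta_{ij}\pmod{2m_j}$, and
$g_j^{2m_j}$ acts trivially on the Clifford algebra. Thus conjugation
by $g_i$, and therefore by $x_i$, preserves the value $t'(x')$. If
$x_i$ is odd, this conjugation sends the even element $x'$ to $-x'$,
and so $t'(x')=0$. We may therefore assume that all $|I_j|$ are even.

\emph{Step 3: normalizing the labels.} Conjugation by $C_i$ multiplies
the monomial by $\pm C_iC_{i'}$, where $i'$ follows $i$ in its cycle.
Hence we may assume that all $I_j$ are empty. Conjugation by the
product of the $C_i$ over the $j$th cycle now multiplies the monomial
by $(-1)^{m_j-1}\sigma(b_j)$. So $t'(x')=0$ unless
$\sigma(b_j)=(-1)^{m_j-1}$ for every $j$. This applies to all labels of
the form $X_1^c\pm X_1^{-c}$.

In the remaining case we may therefore replace each label
$X_1^c\pm X_1^{-c}$ by $2X_1^c$. By \eqref{eq:labels}, the pair
$(m_j,c)$ is then a type with $c>0$. Finally, taking $v$ in Step 2 to
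permute cycles of equal size, we can put their labels in any order. So
$t'(x')$ is a multiple of one of the values $t'(w_\la(k))$ which were
shown to vanish in Step 1.
\end{proof}

\section{The centers of the cyclotomic algebras}\label{sec:cyc}

\subsection{Independence in large rank}

\begin{proposition}\label{prop:faithful}
Let $\F$ be algebraically closed with $2\xi\ne0$, and let $k\ge0$.
There are arbitrarily large $N$ such that $g\mapsto g(Y)\in\HH_N^\fh$
is injective on the symmetric functions of degree $\le k$.
\end{proposition}

\begin{proof}
For a multiset $\chi$ of $n$ scalars, let $e_\chi\in\JM_n^\fh$ be the
central idempotent, possibly zero, which projects onto the weights that
are rearrangements of $\chi$. Let $B_\chi(u)$ be the function
\eqref{eq:B} evaluated at $\chi$. Let $d(\chi)$ be the degree of its
denominator in lowest terms.

\emph{Step 1: $d(\chi)$ is unbounded among the $\chi$ with
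$e_\chi\ne0$.} For a strict partition $\nu$ of $n$, let $\chi$ consist
of the $a_c$, where $c$ runs over the contents of $\nu$. Over $\Q(q)$
the symmetric polynomials have a common eigenvector in $\HC_n$ with
eigenvalues given by $\chi$. This amounts to the vanishing of certain
minors in $\Z[\xi]$, so it persists over $\F$. Since $\HC_n$ is a
quotient of $\HH_n^\fh$, we get $e_\chi\neq0$. By \eqref{eq:rec} the
product along each row telescopes, and
\begin{equation}\label{eq:Bnu}
B_\chi(u)=\frac1{(u^2-4)\phi(u)}\prod_i\frac{u-a_{\nu_i-1}}{u-a_{\nu_i}}.
\end{equation}
It suffices to find an infinite set of positive integers such that
$a_i\neq a_{j-1}$ for all $i,j$ in the set, and to take the parts of
$\nu$ from it.

If the sequence $(a_i)$ has a period $p$ in $\F$, take the integers
congruent to $1$ modulo $p$, noting that $a_1-a_0=2\xi^2\ne0$.
Otherwise the pairs $(a_{i-1},a_i)$ are distinct, because the
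recurrence is reversible. By \eqref{eq:rec}, $a_{i-1}$ is a root of a
quadratic determined by $a_i$, so each value is taken at most twice.
Also $a_{i-1}=a_i$ forces $a_i=\pm2$, and so happens only finitely
often. The set can therefore be chosen greedily.

\emph{Step 2: if $d(\chi)>k$, then $1,Y_{n+1},\ldots,Y_{n+1}^k$ are
left linearly independent over $e_\chi\HH_n^\fh$.} Suppose that
$\sum_iz_iY_{n+1}^i=0$ with $z_i\in e_\chi\HH_n^\fh$. Multiplying by
$Y_{n+1}^j$ and applying $E_n$ gives $\sum_iz_i\oint Y^{i+j}=0$ for all
$j\ge0$. The matrix $(\oint Y^{i+j})_{0\le i\le k,\,j\ge0}$ has rank
$k+1$ at $\chi$. Otherwise, by \eqref{eq:B}, a nonzero polynomial of
degree $\le k$ would clear the denominator of $B_\chi$. So some maximal
minor is a unit in the local ring $e_\chi\JM_n^\fh$, and all $z_i$
vanish.

\emph{Step 3.} Choose $\chi$, of size $n$ as large as we like, with
$e_\chi\ne0$ and $d(\chi)>3k$. If $e_\chi e_{\chi'}\neq0$ in
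$\HH^\fh_{n+i}$, then $\chi'$ is obtained by adding $i$ elements to
$\chi$, and so $d(\chi')\ge d(\chi)-2i>k$ for $i<k$. Applying Step 2
successively to $Y_{n+k},\ldots,Y_{n+1}$, we find that the monomials
$Y_{n+1}^{c_1}\cdots Y_{n+k}^{c_k}$ with all $c_i\le k$ are independent
over $e_\chi\HH_n^\fh$. If $g\ne0$ has degree $k'\le k$, then one of
these monomials, of degree $k'$, has a nonzero scalar coefficient in
$g(Y_1,\ldots,Y_{n+k})$. So $N=n+k$ has the required property.
\end{proof}

\subsection{The generators of the center}

\begin{lemma}\label{lem:base}
Let $H$ be a superalgebra which is free of finite rank over $R$, and
let $S$ be a submodule of its even center. If the image of $S$ is the
even center of $H/\mathfrak mH$ for every maximal ideal $\mathfrak m$,
then $S$ is the even center of $H$.
\end{lemma}

\begin{proof}
We may assume that $R$ is local. Lift a basis of the even center of
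$H/\mathfrak mH$ to $S$, and extend it to a basis of the even part of
$H$. Consider the map which takes commutators with all elements of a
basis of $H$. On the span of the added vectors it is injective modulo
$\mathfrak m$. So there it has an invertible maximal minor and is
injective.
\end{proof}

\begin{theorem}\label{th:cyc}
Let $R$ be a commutative ring in which $2\xi$ is invertible. Suppose
that $\Pi$ is invertible in $\HH_n^f$, as is always the case when
$e_+=e_-=1$. Then the even center of $\HH_n^f$ is generated by the
elementary symmetric polynomials in $Y_1,\ldots,Y_n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:base} we may work over an algebraically closed field
$\F$. We first treat $\HH_n^\fh$. By Propositions~\ref{prop:nondeg}
and~\ref{prop:span}, the map
$$
\theta_n:\ZZ_n^\fh\longrightarrow\F^{\PP_n},\qquad
z\mapsto\big(\tau_n(zw_\la(n))\big)_\la,
$$
is injective. Let $m_\kappa$ be the monomial symmetric functions. By
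Proposition~\ref{prop:stable}, the number $\tau_n(m_\kappa(Y)w_\la(n))$
vanishes for $|\kappa|<|\la|$. For $|\kappa|=|\la|=k$ it is the
$(\la,\kappa)$ entry of a square matrix $M^{(k)}$ which does not depend
on $n$.

Given $k$, take $N$ as in Proposition~\ref{prop:faithful}, so large
that $\PP_N$ contains all partitions of size $\le k$. On symmetric
functions of degree $\le k$, the map $g\mapsto\theta_N(g(Y))$ is
injective. Apart from zero rows, its matrix is square and block
triangular, with diagonal blocks $M^{(0)},\ldots,M^{(k)}$. Hence every
$M^{(k)}$ is invertible.

Now let $n$ be arbitrary. For each $k$, the rows of $M^{(k)}$ indexed
by elements of $\PP_n$ are linearly independent. By triangularity,
$\theta_n$ maps $\JM_n^\fh$ onto $\F^{\PP_n}$. As $\theta_n$ is
injective, $\JM_n^\fh=\ZZ_n^\fh$.

For general $f$, let $e\in\HH_n^\fh$ be the sum of the $e_\chi$ such
that $\chi$ contains no critical value. On $e\HH_n^\fh$ the element
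$\rho(X_1)$ is invertible, so $f(X_1)e=0$. Since $\Pi$ is invertible in
$\HH_n^f$, the image of $e$ there is $1$. Thus $\HH_n^f$ is identified
with the direct factor $e\HH_n^\fh$, and $\ZZ_n^f$ is the image of
$\ZZ_n^\fh=\JM_n^\fh$.
\end{proof}

\section{The center of the integral Hecke-Clifford algebra}
\label{sec:int}

In this section $f=X-1$, so that $\phi=1$ and $\rho=X+1$. The element
$\Pi$ is not invertible over $\Z[\xi]$, and we compute the diagonal
blocks directly.

\subsection{A unimodular matrix}
Let $\mathcal O_n$ be the set of partitions $\la$ with
$2|\la|+\ell(\la)\le n$. For $\la\in\mathcal O_n$, let
$r_1\le\cdots\le r_d$ consist of $n-2|\la|-\ell(\la)$ zeros followed by
the parts of $\la$. The numbers $2r_i+1$ form a partition of $n$ into
odd parts, so $|\mathcal O_n|$ is the number of strict partitions of
$n$.

Cut $\{1,\ldots,n\}$ into consecutive blocks of sizes
$2r_1+1,\ldots,2r_d+1$. Let $\Gamma$ be the set of those $i$ for which
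$i$ and $i+1$ lie in the same block. Let $\Delta$ consist of the third,
fifth, seventh, \dots\ elements of all the blocks. Put
$$
h_\la=\prod_{i\in\Delta}X_i^{-1}\prod_{i\in\Gamma}T_i,
$$
with the $T_i$ in increasing order. For a partition $\kappa$ of
$k=|\la|$, define
\begin{multline*}
L^{(k)}_{\la\kappa}=\CT\Big(m_\kappa(z)\prod_{i\in\Delta}z_i^{-1}
\prod_{i\in\Gamma}\frac1{1-t_1t_2z_i/z_{i+1}}\\
\times\prod_{i<j}\frac{(1-z_i/z_j)(1-t_1t_2z_i/z_j)}
{(1-t_1z_i/z_j)(1-t_2z_i/z_j)}\Big)\in\Z[t_1,t_2],
\end{multline*}
where we expand in powers of $z_i/z_j$ for $i<j$.

\begin{lemma}\label{lem:unimod}
The square matrix $L^{(k)}$ is independent of $n$, and its determinant
is a power of $t_1t_2$.
\end{lemma}

\begin{proof}
We use the operators $Q_{m,r}$ on symmetric functions, for coprime
$m,r$, in the plethystic notation of \cite{BGLX}. Put
$M=(1-t_1)(1-t_2)$ and $b_i=\lfloor ir/m\rfloor-\lfloor(i-1)r/m\rfloor$.
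Negu\c{t}'s formula (\cite{Ne}; see \cite[Theorem~2.6]{BGLX}) states
that $Q_{m,r}g$ is the constant term of
$$
g\Big[\mathbf x+\sum_i\frac M{z_i}\Big]
\prod_{i=1}^m\frac{\Omega[-z_i\mathbf x]}{z_i^{b_i}}
\prod_{i=1}^{m-1}\frac1{1-t_1t_2z_i/z_{i+1}}
\prod_{i<j}\Omega[-Mz_i/z_j].
$$
Here $\Omega[-z\mathbf x]=\sum_c(-z)^ce_c$ and
$\Omega[-Mz]=\frac{(1-z)(1-t_1t_2z)}{(1-t_1z)(1-t_2z)}$. For $m=2r+1$
the sequence $(b_i)$ is $(0,0,1,0,1,\ldots,0,1)$. Iterating the formula
gives
$$
Q_{2r_d+1,r_d}\cdots Q_{2r_1+1,r_1}\cdot1
=(-1)^k\sum_\kappa L^{(k)}_{\la\kappa}e_\kappa .
$$
Since $Q_{1,0}\cdot1=1$, this is independent of $n$.

By \cite[Proposition~1.6]{BGLX}, $Q_{m+r,r}=\nabla Q_{m,r}\nabla^{-1}$.
Here $\nabla$ fixes $1$ and is diagonalizable in degree $k$, with
eigenvalues $t_1^{n(\kappa')}t_2^{n(\kappa)}$ for $\kappa\vdash k$. So
the left side above equals $\nabla^2Q_{1,r_d}\cdots Q_{1,r_1}\cdot1$.
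By the formula for $m=1$, the function
$(-1)^kQ_{1,r_d}\cdots Q_{1,r_1}\cdot1$ is $e_\la$ plus a combination
of the $e_\kappa$ with $\kappa$ strictly dominating $\la$, because each
factor $z_i/z_j$ moves a unit from $r_i$ to a later $r_j$. Hence
$\det L^{(k)}$ is the determinant of $\nabla^2$ in degree $k$, which is
a power of $t_1t_2$.
\end{proof}

From now on $t_1=q^2$ and $t_2=q^{-2}$. Then $L^{(k)}$ has entries in
$\Z[\xi]$ and determinant $1$.

\begin{lemma}\label{lem:levelone}
Let $\la\in\mathcal O_n$. Over $\Z[\xi]$, the value
$\tau^f_n(m_\kappa(y)h_\la)$ is $0$ if $|\kappa|<|\la|$, and it is
$L^{(k)}_{\la\kappa}$ if $|\kappa|=|\la|=k$.
\end{lemma}

\begin{proof}
Put $k=|\la|$, so that $|\Delta|=k$ and $|\Gamma|=2k$. Each $T_i$
occurs at most once in $h_\la$, and a nonempty product of distinct
elements $C_iC_{i+1}$ is not a scalar. Hence
$$
[h_\la]=\xi^{2k}\prod_{i\in\Delta}X_i^{-1}
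\prod_{i\in\Gamma}(1-X_i/X_{i+1})^{-1}.
$$
The functional $\tau_n^f$ is given by \eqref{eq:CT} with
$\fh(X_i)^{-1}$ replaced by $X_i/(X_i-1)$.

We bound the degree in the $Z$'s of $[h_\la]\prod_iX_i/(X_i-1)$. If all
$s_i=1$, it is $-k$. An index $i$ with $s_i=-1$ changes this bound by
$+1$ if $i\in\Delta$ and by $-1$ otherwise. An index $i\in\Gamma$ with
$(s_i,s_{i+1})=(1,-1)$ changes it by a further $-2$. Consider a maximal
run of minus signs inside a block. If it starts the block, it
contributes at most $-1$. Otherwise it contributes at most $1-2$. So
the degree is less than $-k$ unless all $s_i=1$.

It follows that $\tau_n^f(g(Y)h_\la)=0$ if $\deg g<k$. For
$g=m_\kappa$ of degree $k$, only $s=(1,\ldots,1)$ contributes, and each
factor may be replaced by its part of top degree. By \eqref{eq:mu},
that of $\mu(Y_i,Y_j)$ is $(1-z)^2/((1-q^2z)(1-q^{-2}z))$. The result
is $\xi^{2k}L^{(k)}_{\la\kappa}$. It remains to note that
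$\xi^{2|\kappa|}m_\kappa(y)$ is $m_\kappa(Y)$ plus a symmetric
polynomial in $Y$ of lower degree.
\end{proof}

\begin{example}
Put $c=2+\xi^2$, and order the partitions of $2$ as $(1,1),(2)$. Then
$$
L^{(2)}=\begin{pmatrix}c^2-c-1&(c-2)(c^2-1)\\ c&c^2-c-1\end{pmatrix}.
$$
At $\xi=0$ the first column is $(1,2)$. Up to signs, these are the
Catalan coefficients in the formula $e_2^*=d_{(2,2)}-2d_4$ of
\cite{TW}. For general $\xi$ the matrix is not triangular.
\end{example}

\subsection{The integral generators}

\begin{theorem}\label{th:integral}
Let $R$ be a commutative ring and $\xi\in R$. Let $\JM_n\subseteq\HC_n$
be the subalgebra generated by the elementary symmetric polynomials in
$y_1,\ldots,y_n$.
\begin{enumerate}
\item $\JM_n$ is a free direct summand of the $R$-module $\HC_n$. Its
rank is the number of strict partitions of $n$.
\item If $2$ and $a_1+2,\ldots,a_{n-1}+2$ are not zero divisors in $R$,
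then $\JM_n$ is the even center of $\HC_n$. This applies to $\Z[\xi]$,
to $\Z[q,q^{-1}]$, and to $\xi=0$ in any ring without $2$-torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\theta:\HC_n\to R^{\mathcal O_n}$ by
$\theta(z)=(\tau_n^f(zh_\la))_\la$. By Lemmas~\ref{lem:unimod}
and~\ref{lem:levelone}, its matrix on the $m_\kappa(y)$ is block
triangular, and each diagonal block consists of some rows of an
invertible matrix. So $\theta$ maps $\JM_n$ onto $R^{\mathcal O_n}$.
Over $\Z[\xi]$ the module $\JM_n$ is torsion free, and its rank is at
most $|\mathcal O_n|$ by the results of Jones and Nazarov. Hence
$\theta|_{\JM_n}$ is an isomorphism over $\Z[\xi]$. For general $R$,
the module $\JM_n$ is spanned by the images of the preimages over
$\Z[\xi]$ of the standard basis vectors. So $\theta|_{\JM_n}$ is again
an isomorphism, which proves (1).

For (2), suppose first that $R$ is a field. If $\xi=0$, the even center
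has dimension $|\mathcal O_n|$, as one sees from the basis of even split
class sums \cite[Section~2.3]{TW}, and (1) applies. Let $\xi\ne0$. By
specializing characteristic polynomials, we see that the eigenvalues of
the $Y_i$ lie among $a_0,\ldots,a_{n-1}$. None of these is $-2$, so
$\Pi$ is invertible and Theorem~\ref{th:cyc} applies.

In general, let $R'\supseteq R$ be obtained by inverting the listed
elements. By Lemma~\ref{lem:base}, (2) holds over $R'$. Let $z$ be even
and central over $R$, and choose $z'\in\JM_n$ with
$\theta(z')=\theta(z)$. Over $R'$ the element $z-z'$ lies in $\JM_n$
and is killed by $\theta$. Hence $z=z'$.
\end{proof}

\begin{remark}
The localization at $2$ in \cite[Theorem~5.5]{TW}, on the spin
FH-algebra $\mathcal K$, can be removed by a much simpler observation.
In the notation used there, let $\nu=(2^{m_2},4^{m_4},\ldots)$ have
size $2r$. The multinomial coefficient $P_\nu(-2r)$ becomes divisible
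by $2r$ when multiplied by any $m_{2i}$. Since $\sum_iim_{2i}=r$, it is
even. So the division by $2$ in the proof of that theorem can be
carried out in $\mathbb B$, and the $e_r^*$ generate $\mathcal K$ over
$\mathbb B$. See \cite{Mrr} for related results in characteristic $2$.
\end{remark}

\section{The exceptional parameters}\label{sec:exc}

\subsection{Some lemmas on twisted traces}
Fix $n$, $e_\pm$ and $\deg\phi$. By a \emph{point} we mean a prime
ideal of $U[(2\xi)^{-1}]$, and we work over the algebraic closure of
its residue field. An even functional $t$ on $\HH_n^f$ will be called
\emph{exceptional} if $t(hh')=t(\psi(h')h)$ for all $h,h'$, and
$t(pC_I)\neq0$ for some Laurent polynomial $p$ in the $X_i$ and some
$I\neq\emptyset$.

\begin{lemma}\label{lem:semi}
If there is an exceptional functional at $\mathfrak p$, then
$\ZZ_n^f\ne\JM_n^f$ at every point containing $\mathfrak p$.
\end{lemma}

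\begin{proof}
Let $\ZZ'$ consist of the $z\in\ZZ_n^f$ with $\tau_n^f(zpC_I)=0$ for
all $p$ and all $I\ne\emptyset$. By \eqref{eq:CT},
$\JM_n^f\subseteq\ZZ'$. The spaces $\ZZ'$ and $\ZZ_n^f$ are kernels of
matrices over $U$, while $\JM_n^f$ is the image of such a matrix. If
$r$ is the dimension of $\JM_n^f$ at the generic point, semicontinuity
gives $\dim\JM_n^f\le r\le\dim\ZZ'$ at every point.

By Section~\ref{sec:twist}, an exceptional functional has the form
$\tau_n^f(z\,\cdot\,)$ with $z$ even, and \eqref{eq:twist} shows that
$z$ is central. Since $z\notin\ZZ'$, we have $\dim\ZZ_n^f>r$ at
$\mathfrak p$, and hence at every point containing $\mathfrak p$.
\end{proof}

Let $\mathcal B\subseteq\HH_n$ be generated by $A_1,\ldots,A_n$ and
some of the $T_k$. It is stable under $\psi$. Call a finite dimensional
$\mathcal B$-supermodule \emph{admissible} if each of its weights has
the following properties.
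\begin{itemize}
\item Exactly two entries are critical. Their positions $i<j$ are not
adjacent, and $X_i,X_j$ act on the weight space by scalars.
\item The entries in positions $k$ and $k+1$ differ whenever
$T_k\in\mathcal B$.
\end{itemize}
On such a module let $J$ be the even invertible operator which acts on
each weight space by
\begin{equation}\label{eq:J}
J=\prod_{k\ne i,j}\rho(X_k)\cdot C_iC_j .
\end{equation}

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item On an admissible module, $hJ=J\psi(h)$ for all $h\in\mathcal B$.
\item In characteristic zero, let $V$ be a finite dimensional
$\HH_n^f$-supermodule with an even invertible operator $J$ such that
$hJ=J\psi(h)$ for all $h$. If $J$ is given by \eqref{eq:J} on some
nonzero weight space, then $t(h)=\operatorname{tr}_V(Jh)$ is
exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identity is clear for $h=X_k$, and for $h=C_k$ with
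$k\neq i,j$. The elements $C_i,C_j$ anticommute with $J$, and
$\eta=-1$ at each root of $\rho$, so it holds for them too. If
$T_k\in\mathcal B$, the denominators of $N_k$ act invertibly. So $N_k$
and $\Phi_k$ act on the module, and $N_kJ=J\psi(N_k)$. Finally $\Phi_k$
commutes with $J$, because $s_k(i)<s_k(j)$.

(2) We have $t(hh')=\operatorname{tr}(h'Jh)=t(\psi(h')h)$. The
projection $e$ onto the given weight space is a polynomial in the
$Y_k$. Hence $J^{-1}e$ acts as some element $pC_iC_j$, and
$t(pC_iC_j)=\dim eV\neq0$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:iff}
Let $\F$ be an algebraically closed field with $2\xi\ne0$. The
following are equivalent.
\begin{enumerate}
\item $\ZZ_n^f=\JM_n^f$ for all $n$.
\item $\Pi$ is invertible in $\HH_n^f$ for all $n$.
\item If $f$ vanishes to even order at $\ep\in\{\pm1\}$, then no root
$x$ of $f$ satisfies $x+x^{-1}\in\{\ep a_k:k\ge0\}$.
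\end{enumerate}
\end{theorem}

\begin{proof}
The signs $\ep$ in (3) are the roots of $\rho$. By
Theorem~\ref{th:cyc}, (2) implies (1).

Assume (3), and put $\Sigma=\{\ep a_k:k\geq0\}$ for a root $\ep$ of
$\rho$. Suppose that some weight of $\HH_n^f$ has its $i$th entry in
$\Sigma$, with $i$ minimal. Then $i>1$ by (3), and the preceding entry
is not in $\Sigma$. By \eqref{eq:rec}, $\Phi_{i-1}$ is defined and
injective on this weight space. It interchanges the two entries,
contrary to the choice of $i$. So no critical value occurs, and (2)
holds.

Now assume that (3) fails. Using the symmetry $X_i\mapsto-X_i$, we are
in one of the two cases below. In each we find a point of
characteristic zero, contained in the given one, at which there is an
exceptional functional. By Lemma~\ref{lem:semi}, (1) then fails.

\emph{Case 1: $e_+=0$ and $\phi(a_k)=0$ for some $k$.} The element
$\phi(a_k)$ generates a prime ideal, at which $\xi$ is transcendental
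over $\Q$. Let $\nu=(k+2,k+1,\ldots,1)$ and $n=2k+3$. Let $V$ be the
sum of the weight spaces of $V_\nu$ belonging to the tableaux whose
last $n$ entries fill the last two columns. It is a module for the copy
of $\HH_n$ on the last $n$ indices. The first of these entries has
content $k$, so $\phi(Y_1)V=0$ and $V$ is an $\HH_n^f$-module.

The two columns contain exactly two boxes of content $0$, and
consecutive entries of a standard shifted tableau have different
contents. As the $X_i$ are diagonalizable, $V$ is admissible. So
Lemma~\ref{lem:J} applies.

\emph{Case 2: $e_+=1$, $e_-=0$ and $a_k=-2$ for some $k$.} We work at
the prime generated by an irreducible factor, vanishing in $\F$, of the
monic polynomial $(a_k+2)/2\in\Z[\xi]$. There $q^2\neq-1$, since
otherwise $a_k=(-1)^k(4k+2)$. From
$$
(q+q^{-1})(a_k+2)=2(q^k+q^{-k})(q^{k+1}+q^{-k-1})
$$
we see that $q^2$ has even order $2m\ge4$. Then $a_0,\ldots,a_{m-1}$
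are distinct and $a_{m-1}=a_m=-2$. Put $n=2m$.

Reduce a lattice in $V_{(m,m-1)}$ to this value of $q$. Each weight of
the reduction has distinct consecutive entries, and exactly one entry
equal to $-2$. That entry comes from the last box of the first row.
There is a box below it, so it is never the last entry. The kernel $L$
of $\prod_{i<n}(X_i+1)$ on the reduction is nonzero, and it is a
submodule by Section~\ref{sec:twist}. On each weight space of $L$, the
$X_i$ in the critical position acts by $-1$.

Let $X_n$ act on $L$ by $-1$, and induce to
$\mathcal B=\HH_{n-1}A_n$. The resulting module $L'=L\oplus C_nL$ is
admissible. On $V=\HH_n^f\otimes_{\mathcal B}L'$ define
$J(h\otimes v)=\psi^{-1}(h)\otimes Jv$. By Lemma~\ref{lem:J}(1) this is
well defined, and $hJ=J\psi(h)$ for all $h\in\HH^f_n$.

By \eqref{eq:mackey}, the quotient $V/(1\otimes L')$ is spanned by
$\HH_{n-1}T_{n-1}\otimes L'$. Since
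$Y_nT_{n-1}-T_{n-1}Y_{n-1}\in\mathcal B$, each eigenvalue of $Y_n$ on
this quotient is an eigenvalue of $Y_{n-1}$ on $L$, and so is not $-2$.
Thus $1\otimes L'$ is a sum of full weight spaces of $V$.
Lemma~\ref{lem:J}(2) applies, provided that $V\ne0$.

The module $V$ is the cokernel of right multiplication by $X_n+1$ on
$\HH_n^f\otimes_{\HH_{n-1}^f}L$. If $V=0$, this map is invertible, so
$p(Y_n)\otimes L=0$ for some polynomial $p$ with $p(-2)\neq0$. Put
$E'(h)=E_{n-1}((X_n+1)h)$. This is a right $\HH_{n-1}$-linear map with
$\tau_n^f=\tau_{n-1}^fE'$. As $\tau_{n-1}^f$ is nondegenerate, $E'$
descends to a map $\HH_n^f\to\HH_{n-1}^f$. The symmetry of $\oint$
gives $E'(Y_n^c)=\frac12\oint(Y+2)Y^c$.

Apply $E'\otimes1$ to $Y_n^cp(Y_n)\otimes L=0$ for all $c\ge0$. By
\eqref{eq:B} and \eqref{eq:Bnu}, with $\chi$ attached to $(m,m-1)$, we
find that
$$
p(u)(u+2)B_\chi(u)=\frac{p(u)(u-a_{m-2})}{(u-2)(u+2)\phi(u)}
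$$
is a polynomial. But it has a pole at $u=-2$. Hence $V\ne0$.
\end{proof}

\begin{example}
Let $\F$ have characteristic not $2$. If $q^2$ has even order
$2m\ge4$, the even center of $\HC_n$ over $\F$ is larger than $\JM_n$
for some $n$. In characteristic zero Case 2 gives $n=2m$. By
Theorem~\ref{th:integral}, the extra central elements do not come from
the center over $\Z[\xi]$.

Suppose instead that $q^2$ has odd order greater than $1$, and that
$x+x^{-1}\in\{a_0,a_1,\ldots\}$ for every root $x$ of $f$. This is the
setting of \cite{BK1}. Here $a_i\ne-a_j$ for all $i,j$. So
$\ZZ_n^f=\JM_n^f$ for all $n$ if and only if the level is odd.
\end{example}

Theorem~\ref{th:iff} does not give the size of the center at the
exceptional parameters, and our integral theorem is confined to level
one. We leave the following open.

\begin{problem}
Compute $\dim\ZZ_n^f$ for each $n$ when $\Pi$ is not invertible. Is
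$\dim\JM_n^f$ independent of $\phi$ and of $\xi\ne0$ at every level, as
it is at level one and when $e_+=e_-=1$?
\end{problem}

\end{document}
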